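# A short proof of the cup product formulas for the ring of integers of a number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlqvist and Carlson computed the étale cohomology ring, with coefficients in $\mathbb Z/n$, of the ring of integers of a number field. We give a short proof of their theorem, for every number field and every $n$. Both product formulas follow from one identity involving the Galois module $\mathbb Z\oplus\mathbb Z/n$ attached to a class of degree one.

## 1. Introduction

### 1.1. The theorem

Let $K$ be a number field, let $X=\operatorname{Spec}\mathcal O_K$, and let $n\ge 1$. Let $\tilde X$ be the Artin–Verdier site of $X$. Its objects are pairs $(T,S)$, where $T$ is separated and étale over $X$, and $S$ is a set of archimedean places of $T$ unramified over $K$. Its coverings are the families that are jointly surjective on both components. For totally imaginary $K$, one may use the ordinary étale site throughout.

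Put $H^i=H^i(\tilde X,\mathbb Z/n)$. Write the group $\operatorname{Div}K$ of fractional ideals additively, and set

$$
\begin{aligned}
Z_1&=\{(a,\mathfrak a)\in K^\times\oplus\operatorname{Div}K:\ \operatorname{div}a+n\mathfrak a=0\},\\
B_1&=\{(b^{-n},\operatorname{div}b):\ b\in K^\times\}.
\end{aligned}
$$

Artin–Verdier duality, recalled in §2, gives perfect $\mathbb Q/\mathbb Z$-valued pairings $\langle\ ,\ \rangle$ on

$$
H^1\times(\operatorname{Cl}K)/n,\qquad H^2\times Z_1/B_1,\qquad H^3\times\mu_n(K).
$$

Moreover $H^0=\mathbb Z/n$, and $H^i=0$ for $i>3$. By graded commutativity, the ring $H^*$ is determined by the products $H^1\times H^1\to H^2$ and $H^1\times H^2\to H^3$.

A class $x\in H^1$ corresponds to a character $\chi_x\colon\operatorname{Gal}(\bar K/K)\to\mathbb Z/n$ that is unramified at all places, including the infinite ones. Let $L/K$ be the cyclic extension it cuts out, and put

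$$
G=\operatorname{Gal}(L/K),\qquad d=|G|,\qquad m=n/d,\qquad N=\sum_{g\in G}g .
$$

Let $\sigma$ be the generator of $G$ with $\chi_x(\sigma)=m$. Since $L/K$ is unramified, $\operatorname{Div}K=(\operatorname{Div}L)^G$. The element $N$ acts as the norm on $L^\times$ and on $\operatorname{Div}L$.

**Theorem** (Ahlqvist–Carlson [AC1, Propositions 1.1, 1.2, 3.11, 3.13]).

**(a)** *Let $\xi\in\mu_n(K)$. There exists $b\in L^\times$ with $\sigma(b)/b=\xi^m$. For every such $b$, the pair $(a,\mathfrak a)=(b^{-n},\operatorname{div}b)$ lies in $Z_1$, and*

$$
\langle x\cup y,\xi\rangle=\langle y,(a,\mathfrak a)\rangle\qquad\text{for all }y\in H^2 .
$$

**(b)** *Let $(a,\mathfrak b)\in Z_1$. There exist $t\in L^\times$ and $I\in\operatorname{Div}L$ with*

$$
Nt=a^{-1},\qquad m\mathfrak b=(1-\sigma)I+\operatorname{div}t. \tag{1}
$$

*For every such pair, the ideal $\mathfrak c=m\,NI+m^2\binom d2\mathfrak b$ satisfies*

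$$
\langle x\cup y,(a,\mathfrak b)\rangle=\langle y,\mathfrak c\rangle\qquad\text{for all }y\in H^1 .
$$

**(c)** *If $y\in H^1$ cuts out $M/K$, then the value in* (b) *is zero if and only if the class of $\mathfrak c$ lies in $N_{M/K}\operatorname{Cl}M$.*

In [AC1] the coefficient of $\mathfrak b$ is written $n^2/2d$. This agrees modulo $n$ with $m^2\binom d2=nm(d-1)/2$. For even $n$, the difference is $n^2/2-nm$. For odd $n$, both are zero in $\mathbb Z/n$, where $2$ is invertible.

### 1.2. Earlier proofs

A formula of type (b) was proved by McCallum and Sharifi [MS, Theorem 2.4] for Galois cohomology with restricted ramification. They assume that $K$ contains the $n$th roots of unity and that $n$ is inverted. Their proof uses a $\mathrm{PSL}_n$-valued cocycle and a determinant calculation. Bleher and Chinburg [BC] adapted it to curves over finite fields of characteristic prime to $n$. Neither result covers the theorem above.

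Carlson and Schlank [CS] treated $n=2$ for totally imaginary $K$. The full theorem is proved in [AC1], and [AC2] extends the same method to open subschemes of $X$. I know of no other proof of the full statement.

The proof in [AC1] resolves an augmentation ideal, forms a mapping cone, and maps the cone into the divisor resolution of $\mathbb G_m$. The result is a five-term complex with twelve summands, built from a possibly disconnected cover of degree $n$. A spectral sequence shows that its global sections compute the required groups, and the formulas are then found by explicit reduction of cocycles. For (b), this reduction uses Furtwängler's principal genus theorem, Hasse's norm theorem, and an explicit solution of a Hilbert 90 equation.

### 1.3. What is new

The contribution of this paper is the proof. We use the extension $Q$ of $\mathbb Z$ by $\mathbb Z/n$ that represents $x$, without reducing it modulo $n$. There are two observations.

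1. After mapping into $Q$, cup product with $x$ becomes an integral Bockstein (Lemma 2). This gives (a) at once.
2. The $G$-module $Q$ has a presentation with a single relation, and the second equation in (1) has exactly the shape of that relation. This gives (b). The coefficient of $\mathfrak b$ comes from $0+1+\dots+(d-1)=\binom d2$.

These observations replace the five-term complex, its spectral sequence, the disconnected covers, the cocycle reductions and Furtwängler's theorem.

From [CS] and [AC1] we keep the starting point, which is to view $x\cup-$ as a connecting homomorphism and dualize it. We also keep their description of the dual groups, which we reprove. The argument for the existence of $(t,I)$ is that of [MS]. No result of these papers is assumed.

## 2. Duality and conventions

### 2.1. The results we quote

Let $\mathbb G_m$, $\mathcal K^\times$ and $\mathcal Div$ be the sheaves whose sections over $(T,S)$ are the units, the invertible rational functions and the divisors on $T$. Divisors are Zariski-locally principal, so

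$$
C=\bigl(\mathcal K^\times\xrightarrow{\ \operatorname{div}\ }\mathcal Div\bigr)\qquad\text{(in degrees $0$ and $1$)}
$$

is a resolution of $\mathbb G_m$. We work in the derived category of abelian sheaves on $\tilde X$, where $H^i(\tilde X,F)=\operatorname{Hom}(\mathbb Z,F[i])$. Shifts are omitted when composing morphisms.

The following classical facts underlie the statement of the theorem. See [Bi, Propositions 2.5–2.7 and Theorem 5.1], or [Ma] for totally imaginary $K$.

**(I) Cohomology of $\mathbb G_m$.** We have $H^i(\tilde X,\mathbb G_m)=\mathcal O_K^\times,\ \operatorname{Cl}K,\ 0$ for $i=0,1,2$. More precisely, the natural map $H^i(\Gamma(\tilde X,C))\to H^i(\tilde X,\mathbb G_m)$ is bijective for $i\le2$. The group $H^3(\tilde X,\mathbb G_m)$ is a quotient of

$$
H^2(\tilde X,\mathcal Div)=\bigoplus_{\mathfrak p}H^2(k(\mathfrak p),\mathbb Z)=\bigoplus_{\mathfrak p}\mathbb Q/\mathbb Z
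$$

via the connecting map, and summation induces an isomorphism $\operatorname{tr}\colon H^3(\tilde X,\mathbb G_m)\to\mathbb Q/\mathbb Z$.

**(II) Artin–Verdier duality.** For all $i$, the following pairing is perfect:

$$
H^i\times\operatorname{Ext}^{3-i}(\mathbb Z/n,\mathbb G_m)\to\mathbb Q/\mathbb Z,\qquad\langle y,z\rangle=\operatorname{tr}(z\circ y).
$$

We also use Hilbert's Theorem 90 and two results of class field theory [Ne, Chapter VI].

- *Hasse's norm theorem:* in a cyclic extension, an element that is a local norm everywhere is a global norm. We use this only to find $t$.
- *Artin reciprocity:* if $M/K$ is abelian and unramified at all places, the Artin map induces an isomorphism $\operatorname{Cl}K/N_{M/K}\operatorname{Cl}M\cong\operatorname{Gal}(M/K)$. We use this only in §4.

### 2.2. Extension classes

We write $[A\to B]$ for a complex in degrees $-1$ and $0$. The shift $[1]$ negates differentials, so

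$$
C[1]=[\mathcal K^\times\xrightarrow{-\operatorname{div}}\mathcal Div].
$$

The *class* of an exact sequence $0\to A\to B\to F\to0$ is the morphism

$$
F\xleftarrow{\ \sim\ }[A\to B]\longrightarrow A[1],
$$

where the right arrow is the identity of $A$ in degree $-1$. Classes are compatible with pushout and pullback. The composite $F\to A[1]\to B[1]$ is zero, because $\mathrm{id}_B$ is a null-homotopy.

Let $E=[\mathbb Z\xrightarrow{n}\mathbb Z]$, which resolves $\mathbb Z/n$. Let $\beta\colon\mathbb Z/n\to\mathbb Z[1]$ be the class of $0\to\mathbb Z\xrightarrow{n}\mathbb Z\to\mathbb Z/n\to0$. It is represented by the projection $E\to\mathbb Z[1]$.

### 2.3. The dual groups

**Lemma 1.** *For $i=0,1,2$, the group $\operatorname{Ext}^i(\mathbb Z/n,\mathbb G_m)$ is the group of homotopy classes of chain maps $E\to C[i]$. These groups are $\mu_n(K)$, $Z_1/B_1$ and $(\operatorname{Cl}K)/n$, respectively.*

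*Proof.* Consider the natural map from homotopy classes of chain maps $F\to C[i]$ to morphisms in the derived category. By (I), it is bijective for $F=\mathbb Z$ and $i\le2$. Since $E$ is the cone of $n\colon\mathbb Z\to\mathbb Z$, the five lemma gives the same for $F=E$.

A chain map $E\to C$ is an element $\xi\in K^\times$ with $\xi^n=1$, and there are no nontrivial homotopies. A chain map $E\to C[1]$ is a pair $(a,\mathfrak a)\in Z_1$, and the null-homotopic pairs form $B_1$. A chain map $E\to C[2]$ is a divisor $\mathfrak c$, and the null-homotopic ones are those of the form $\operatorname{div}a+n\mathfrak a$. ∎

Denote the resulting Ext classes by $[\xi]$, $[a,\mathfrak a]$ and $[\mathfrak c]$. Together with (II), this defines the pairings of §1.1.

Regard $a\in K^\times$ as a map $\mathbb Z\to\mathcal K^\times$, and $\mathfrak c\in\operatorname{Div}K$ as a chain map $\mathbb Z\to C[1]$. Let $\iota\colon\mathbb G_m\to\mathcal K^\times$ be the inclusion, which is represented by the projection $C\to\mathcal K^\times$. The following equalities hold already for the chain maps:

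$$
\iota\circ[a,\mathfrak a]=a\circ\beta,\qquad[\mathfrak c]=\mathfrak c\circ\beta. \tag{2}
$$

## 3. Proof of the product formulas

### 3.1. The key identity

Since $L/K$ is unramified at all places, $\operatorname{Spec}\mathcal O_L$ with all its archimedean places is a Galois covering $\tilde Y\to\tilde X$ with group $G$. By Galois descent, each $G$-module $A$ defines a locally constant sheaf, which we also call $A$. This functor is exact, and $\operatorname{Hom}(A,F)=\operatorname{Hom}_G(A,F(\tilde Y))$ for every sheaf $F$. In particular, maps from $A$ to $\mathcal K^\times$ or $\mathcal Div$ are $G$-homomorphisms from $A$ to $L^\times$ or $\operatorname{Div}L$.

Define a $G$-module by

$$
Q=\mathbb Z\,u\oplus(\mathbb Z/n)\,v,\qquad\sigma u=u+mv,\qquad\sigma v=v .
$$

Thus $gu=u+\chi_x(g)v$ for all $g\in G$. Under the correspondence between characters and $H^1=\operatorname{Ext}^1(\mathbb Z,\mathbb Z/n)$, the element $x$ is the class of

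$$
0\to\mathbb Z/n\xrightarrow{\ v\ }Q\xrightarrow{u\mapsto1}\mathbb Z\to0. \tag{3}
$$

Let $\hat x\colon\mathbb Z/n\to\mathbb Z/n[1]$ be the class of its reduction

$$
0\to\mathbb Z/n\xrightarrow{\ v\ }Q/nQ\xrightarrow{u\mapsto1}\mathbb Z/n\to0. \tag{4}
$$

This is an extension of sheaves of $\mathbb Z/n$-modules, and its pullback along $\mathbb Z\to\mathbb Z/n$ is (3). It therefore represents $x$ in $\operatorname{Ext}^1_{\mathbb Z/n}(\mathbb Z/n,\mathbb Z/n)=H^1$. Since the cup product is the Yoneda product, $x\cup y=\hat x\circ y$. Hence

$$
\langle x\cup y,z\rangle=\operatorname{tr}(z\circ\hat x\circ y)=\langle y,z\circ\hat x\rangle. \tag{5}
$$

It remains to compute $z\circ\hat x$. The element $w=-nu$ of $Q$ is $G$-invariant, so it defines a map $w\colon\mathbb Z\to Q$.

**Lemma 2.** *We have $v\circ\hat x=w\circ\beta$ as morphisms $\mathbb Z/n\to Q[1]$.*

*Proof.* Consider the exact sequence

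$$
0\to\mathbb Z/n\oplus\mathbb Z\xrightarrow{\ (v,\ nu)\ }Q\xrightarrow{u\mapsto 1}\mathbb Z/n\to0 .
$$

Dividing out the summand $\mathbb Z$ gives (4). Dividing out the summand $\mathbb Z/n$ gives the sequence defining $\beta$. So the class of this sequence is $(\hat x,\beta)$. Its composite with $(v,nu)$ is zero by §2.2, which says that $v\circ\hat x-w\circ\beta=0$. ∎

To compute $z\circ\hat x$, we will extend $z$ along $v\colon\mathbb Z/n\to Q$ and evaluate the extension at $w$.

### 3.2. Proof of (a)

Since $N(\xi^m)=\xi^n=1$, Hilbert's Theorem 90 provides $b$. For any such $b$, both $a=b^{-n}$ and $\mathfrak a=\operatorname{div}b$ are $G$-invariant, so $(a,\mathfrak a)\in Z_1$.

The equation $\sigma(b)=b\,\xi^m$ says that $u\mapsto b$, $v\mapsto\xi$ defines a map $h\colon Q\to\mathcal K^\times$. It sends $w$ to $a$. By Lemma 2 and (2),

$$
\iota\circ[\xi]\circ\hat x=h\circ v\circ\hat x=h\circ w\circ\beta=a\circ\beta=\iota\circ[a,\mathfrak a].
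$$

Composition with $\iota$ is injective on $\operatorname{Ext}^1(\mathbb Z/n,\mathbb G_m)$, because $\operatorname{Hom}(\mathbb Z/n,\mathcal Div)=0$. So $[\xi]\circ\hat x=[a,\mathfrak a]$, and (5) gives (a). ∎

### 3.3. Proof of (b)

*Existence of $t$ and $I$.* At each finite place, $L/K$ is unramified of local degree dividing $n$, and the valuation of $a$ is divisible by $n$. At each infinite place, the local extension is trivial. So $a^{-1}$ is a local norm everywhere, and Hasse's theorem gives $t$ with $Nt=a^{-1}$.

The divisor $m\mathfrak b-\operatorname{div}t$ has norm $n\mathfrak b+\operatorname{div}a=0$. Its coefficients therefore sum to zero on each $G$-orbit of primes, so it lies in $(1-\sigma)\operatorname{Div}L$. This gives $I$.

*A presentation of $Q$.* Let

$$
P=\bigl[\ \mathbb Z[G]\xrightarrow{\ \partial\ }\mathbb Z[G]\,U\oplus\mathbb Z\,V\ \bigr],\qquad\partial(1)=(1-\sigma)U+mV,
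$$

where $G$ fixes $V$ and $\partial$ is $G$-linear. The map $\partial$ is injective, because the annihilator of $1-\sigma$ is $\mathbb ZN$ and $\partial(N)=nV$.

As an abelian group, the cokernel of $\partial$ has the relations $\sigma^{i+1}U=\sigma^iU+mV$ for $0\le i<d$. These are equivalent to $\sigma^iU=U+imV$ for $0\le i<d$, together with $nV=0$. So $U\mapsto u$, $V\mapsto v$ defines a quasi-isomorphism $P\to Q$.

*The formula.* Let $(t,I)$ be any solution of (1). The second equation in (1) says precisely that

$$
1\mapsto t^{-1}\quad\text{in degree }-1,\qquad U\mapsto-I,\quad V\mapsto\mathfrak b\quad\text{in degree }0
$$

defines a chain map $P\to C[1]$. Let $\theta\colon Q\to\mathbb G_m[1]$ be the resulting morphism. We compose it with $v$ and with $w$.

Since $\partial(N)=nV$, the map $v\colon\mathbb Z/n\to Q$ lifts to the chain map $E\to P$ that sends $1$ to $N$ in degree $-1$ and $1$ to $V$ in degree $0$. Thus

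$$
\theta\circ v=[(Nt)^{-1},\mathfrak b]=[a,\mathfrak b].
$$

In $Q$ we have

$$
Nu=\sum_{i=0}^{d-1}(u+imv)=du+m\tbinom d2v .
$$

So $w=-nu$ lifts to the $G$-invariant element $-mNU+m^2\binom d2V$ of $P$ in degree $0$. Thus

$$
\theta\circ w=m\,NI+m^2\tbinom d2\mathfrak b=\mathfrak c .
$$

By Lemma 2 and (2),

$$
[a,\mathfrak b]\circ\hat x=\theta\circ v\circ\hat x=\theta\circ w\circ\beta=\mathfrak c\circ\beta=[\mathfrak c].
$$

Now (5) gives (b). ∎

**Remark on signs.** The conventions in §2.2, Lemma 1 and (3) are those used in the computation in [AC1]. Some authors attach the opposite class $-x$ to the character $\chi_x$. With that convention, both formulas hold unchanged after negating the identification of $\operatorname{Ext}^1$ with $Z_1/B_1$.

## 4. The vanishing criteria

**Proof of (c).** Let $\mathfrak p$ be a prime of $K$. By (2), we have $\langle y,\mathfrak p\rangle=\operatorname{tr}(\mathfrak p\circ\beta\circ y)$. The map $\mathfrak p\colon\mathbb Z\to C[1]$ factors through the summand of $\mathcal Div$ at $\mathfrak p$, and $\mathcal Div\to C[1]$ induces the connecting map in (I) up to sign.

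So, up to sign, $\langle y,\mathfrak p\rangle$ is the restriction of $\beta\circ y$ to

$$
H^2(k(\mathfrak p),\mathbb Z)\cong H^1(k(\mathfrak p),\mathbb Q/\mathbb Z)\cong\mathbb Q/\mathbb Z .
$$

The last isomorphism is evaluation at Frobenius. Hence $\langle y,\mathfrak p\rangle=\pm\chi_y(\operatorname{Frob}_{\mathfrak p})/n$, with a sign that depends only on conventions and not on $\mathfrak p$. By linearity,

$$
\langle y,\mathfrak c\rangle=\pm\tfrac1n\,\chi_y\bigl(\operatorname{Art}_{M/K}(\mathfrak c)\bigr)\qquad\text{for all }\mathfrak c\in\operatorname{Div}K. \tag{6}
$$

Since $\chi_y$ is injective on $\operatorname{Gal}(M/K)$, Artin reciprocity gives (c). ∎

This completes the proof of the theorem. We also recover the application to Kim's arithmetic Chern–Simons invariant given in [AC1, Proposition 1.3]. Related formulas appear in [B+] and [C+].

Let $\beta_n\colon H^1\to H^2$ be the Bockstein of $0\to\mathbb Z/n\to\mathbb Z/n^2\to\mathbb Z/n\to0$. Suppose that $K$ is totally imaginary and contains the $n$th roots of unity. Kim's invariant of $x$ is then the image of $x\cup\beta_nx$ under an isomorphism $H^3\cong\mathbb Z/n$.

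**Corollary.** *In this situation, write $L=K(a^{1/n})$ with $(a,\mathfrak a)\in Z_1$. Then $x\cup\beta_nx=0$ if and only if the class of $\mathfrak a$ lies in $N_{L/K}\operatorname{Cl}L$.*

*Proof.* Put $b=a^{-1/n}$, so that $\operatorname{div}b=\mathfrak a$. The root of unity $\sigma(b)/b$ has exact order $d$, so it equals $\xi^m$ for some generator $\xi$ of $\mu_n(K)$.

Let $\rho\colon\mathbb Z\to\mathbb Z/n$ be the reduction map. Then $\beta_nx=\pm\rho\circ\beta\circ x$ and $[a,\mathfrak a]\circ\rho=\mathfrak a$. By (a) and (2),

$$
\langle x\cup\beta_nx,\xi\rangle=\langle\beta_nx,(a,\mathfrak a)\rangle=\pm\operatorname{tr}(\mathfrak a\circ\beta\circ x)=\pm\langle x,\mathfrak a\rangle .
$$

Since $\xi$ generates the dual of $H^3$, the claim follows from (6) and Artin reciprocity. ∎
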